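\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}

\newtheorem*{thmMain}{Main Theorem}
\newtheorem*{corMain}{Corollary for Homology Spheres}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Conway potential function in $3$-manifolds]
{On the skein relations of Conway's potential function in $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murakami and Jiang characterized the multi-variable Conway potential function (CPF)
of colored links in $S^3$ by skein relations on at most three strings.
We prove that such relations characterize CPF in every integral homology sphere.
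In a rational homology sphere $M$, each homotopy type of links contributes
at most $|H_1(M)|$ to the dimension of the skein space.
We also determine all skein relations among colored braids, answering a question of Jiang:
his two relators generate them only up to three strings,
and one further relator suffices for any number of strings.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented $3$-manifold, and let $\mathbf T$ be a set of
\emph{at least two} independent variables, called colors.
A \emph{colored link} is a nonempty oriented link in $M$ with a color on each component.
Colors may be repeated.

Conway \cite{Co} introduced the potential function $\nabla_L\in\mathbb C(\mathbf T)$ for $M=S^3$,
as a normalization of the multi-variable Alexander polynomial.
It was constructed by Hartley \cite{Ha}, and extended to homology spheres by Turaev \cite{Tu}
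and Boyer--Lines \cite{BL}.
For $M=S^3$, Murakami \cite{Mu} found local relations that determine it,
and Jiang \cite{Ji} reduced these to the following list.
A relation between braids applies to links that differ by those braids in a cylinder,
and $t_i$ is the color of the $i$-th strand at the top.
\begin{gather*}
\sigma_1^2+\sigma_1^{-2}-(t_1t_2+t_1^{-1}t_2^{-1})=0; \tag{II}\\
\begin{aligned}
&(t_1^{-1}t_2^{-1}-t_1t_2)(\sigma_1^{-1}\sigma_2^{-1}\sigma_1+\sigma_1\sigma_2\sigma_1^{-1})\\
&+(t_2t_3-t_2^{-1}t_3^{-1})(\sigma_1\sigma_2^{-1}\sigma_1^{-1}+\sigma_1^{-1}\sigma_2\sigma_1)\\
&+(t_1t_3^{-1}-t_1^{-1}t_3)(\sigma_1\sigma_2\sigma_1+\sigma_1^{-1}\sigma_2^{-1}\sigma_1^{-1})=0;
\end{aligned}\tag{III}\\
L\sqcup\bigcirc=0; \tag{IO}\\
L\cup\mu=(t-t^{-1})\,L. \tag{$\Phi$}
\end{gather*}
Here $\bigcirc$ is a trivial circle in a ball disjoint from $L$,
and $\mu$ is a small positive meridian, of any color, of a strand of color $t$.
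The function $\nabla$ also satisfies Conway's smoothing relation
\[
L_+-L_-=(t-t^{-1})\,L_0 \tag{I}
\]
at a crossing of two strands of the same color $t$.

Let $\mathcal S(M)$ be the $\mathbb C(\mathbf T)$-vector space spanned by the isotopy classes
of colored links in $M$, modulo (II), (III), (IO) and ($\Phi$). We do not impose (I).
The \emph{type} of a colored link is the unordered list of the colors and free homotopy classes
of its homotopically nontrivial components.
The four relations preserve the type, so $\mathcal S(M)=\bigoplus_\xi\mathcal S_\xi(M)$,
summed over types.

\begin{thmMain}
Let $M$ be a rational homology sphere. For every type $\xi$,
\[
\dim\mathcal S_\xi(M)\le|H_1(M;\mathbb Z)|.
\]
If $M$ is an integral homology sphere, then $\nabla:\mathcal S_\xi(M)\to\mathbb C(\mathbf T)$
is an isomorphism for every $\xi$.
\end{thmMain}

The smoothing relation connects the different types, and we obtain

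\begin{corMain}
In any integral homology sphere, $\nabla$ is the unique invariant of colored links that satisfies
\textup{(I), (II), (III), (IO), ($\Phi$)} and equals $1$ on a positive Hopf link in a ball.
\end{corMain}

We compare these statements with earlier work.

(A) The case $M=S^3$ is the theorem of \cite{Mu,Ji}.
Jiang's proof simplifies a closed braid until it is trivial.
In other manifolds most links do not lie in a ball, and that induction is not available.

(B) The HOMFLY skein relation behaves quite differently.
Kalfagianni and Lin \cite{KL} showed that in an atoroidal rational homology sphere
it has power series solutions with a freely chosen initial value for each type.
In the Corollary no free parameter remains, however large $\pi_1(M)$ is.

(C) Jiang \cite[Remark 6.3]{Ji} asked whether (II) and (III) generate all skein relators of CPF.
Theorem~\ref{thm:ideal} shows that they do not, and supplies the one missing relator.
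That relator does follow once ($\Phi$) and a second color are available.
Related calculi with trivalent vertices appear in \cite{Vi,GP,Gr};
our relations involve only links.

(D) We use the $\mathfrak{gl}(1|1)$ model of CPF \cite{Vi,RSW,Sa}.
Working with projective labels is the idea behind the admissible skein modules of \cite{CGP}.
Labelling loops by matrix coefficients follows the internal skein modules of \cite{GJS},
where finite dimensionality is proved for reductive groups at generic $q$.
The exterior power in Section~\ref{sec:reduction} is modelled on Lescop's Alexander function \cite{Le}.

Section~\ref{sec:four} states two local theorems, which are proved in Section~\ref{sec:localproof}.
Section~\ref{sec:arcs} uses them to give meaning, within $\mathcal S(M)$, to links with auxiliary arcs.
These arcs lead to the reduction lemma of Section~\ref{sec:reduction},
from which the main results are deduced in Section~\ref{sec:main}.

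\section{A four-string skein relation for CPF}\label{sec:four}

\subsection{The relator ideal}
We recall the setting of \cite{Ji}.
Let $\mathbb P_n$ be the localization of $\mathbb C[t_1,\dots,t_n]$ at the prime ideal
of the diagonal $t_1=\dots=t_n$. It is a local ring with residue field $\mathbb C(t)$.
In the twisted group algebra $\mathbb P_nB_n$, braids permute the variables.
An element is \emph{homogeneous} if all its braids have the same permutation.
It is a \emph{skein relator} if it is homogeneous and gives a valid relation for $\nabla$ in $S^3$,
with any number of colors available.
The skein relators span an ideal $\mathfrak R_n$.
It contains the ideal $\mathfrak I_n$ generated by (II) and (III).
A relator on more than $n$ strings is always ignored.

\begin{thm}\label{thm:ideal}
For every $n$, the ideal $\mathfrak R_n$ is generated by \textup{(II)}, \textup{(III)} and
\[
(\sigma_1^2-t_1t_2)(\sigma_3^2-t_3t_4)\,\sigma_2^2\,
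(\sigma_1^2-t_1^{-1}t_2^{-1})(\sigma_3^2-t_3^{-1}t_4^{-1}). \tag{IV}
\]
Moreover, $\mathfrak I_n=\mathfrak R_n$ if and only if $n\le3$.
\end{thm}

\subsection{The $\mathfrak{gl}(1|1)$ model}
We extend scalars to an algebraic closure $\Bbbk$ of $\mathbb C(\mathbf T)$,
which does not affect dimensions.
Let $G\subset\Bbbk^\times$ be the free abelian group on $\mathbf T$,
and fix square roots of the colors.

Let $\mathcal C$ be the following category of weight modules of quantum $\mathfrak{gl}(1|1)$.
An object is a finite-dimensional super vector space, graded by a \emph{degree} $g\in G$
and a \emph{weight} $r\in\frac12\mathbb Z$.
It carries odd operators $\sx,\sy$ that preserve the degree, change the weight by $+1,-1$, and satisfy
\[
\sx^2=\sy^2=0,\qquad \sx\sy+\sy\sx=g-g^{-1}.
\]
Morphisms preserve all this structure.
On a tensor product, degrees multiply, weights add, and
$\sx=g_2^{-1/2}\sx_1+g_1^{1/2}\sx_2$, with the same formula for $\sy$.
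Subscripts refer to the factors, and Koszul signs are understood.
The braiding is
\begin{equation}\label{eq:R}
c=(\text{super flip})\circ g_1^{-r_2}g_2^{-r_1}\bigl(1+g_1^{-1/2}g_2^{1/2}\,\sx_1\sy_2\bigr).
\end{equation}
This is a ribbon category, and we write $F$ for its Reshetikhin--Turaev functor.
We use the following standard facts; see \cite{Vi,RSW,Sa}, where the normalizations differ.

\smallskip
(F1) An object of degree $g\ne1$ is projective. It is a direct sum of two-dimensional simple objects
$V(g,r)$, with weights $r\pm\frac12$ and twist $g^{-2r}$.
(We suppress the parity, which the context will determine.) If $g,h,gh\ne1$, then
\[
V(g,r)\otimes V(h,s)\cong V(gh,r+s+\tfrac12)\oplus V(gh,r+s-\tfrac12).
\]

(F2) Projective objects are injective, and form a tensor ideal closed under duality.
In particular $\Hom(\one,W\otimes-)$ is exact if $W$ is projective.

(F3) Label strands of color $t$ by $V_t=V(t,0)$, with its vector of weight $-\frac12$ even.
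A $(1,1)$-tangle $T$ with open color $t$ has $F(T)=(t-t^{-1})\nabla_{\widehat T}$.
For $\mathbf t=(t_1,\dots,t_n)$ and $g=t_1\cdots t_n$, write
\[
V_{t_1}\otimes\dots\otimes V_{t_n}=\bigoplus_{j=0}^{n-1}V(g,\tfrac{n-1}2-j)\otimes M_{n,j},
\qquad \dim M_{n,j}=\tbinom{n-1}{j}.
\]
A pure braid $\beta$ then has
$\nabla_{\widehat\beta}=(g-g^{-1})^{-1}\sum_j\pm\operatorname{tr}(\beta|M_{n,j})$,
with signs independent of $\beta$.

\subsection{All relations in a ball}
Let $B\subset M$ be a ball, and let $O$ be a colored tangle outside $B$ with $2n>0$ ends.
A \emph{pairing} is a color-preserving bijection between the incoming and the outgoing ends.
Arrange the ends along a line in $\partial B$, and let $W$ be the tensor product
of their labels $V_t$ or $V_t^*$.
A tangle $T\subset B$ with these ends, possibly with closed components,
induces a pairing and has a value $F(T)\in\Hom(\one,W)$.

\begin{thm}\label{thm:local}
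For each pairing $\mathfrak p$ there is a unique linear map
$\Theta:\Hom(\one,W)\to\mathcal S(M)$ such that $\Theta(F(T))=[O\cup T]$
for all tangles $T$ that induce $\mathfrak p$.
\end{thm}

\section{Proof of Theorems \ref{thm:ideal} and \ref{thm:local}}\label{sec:localproof}

We quote Jiang's reduction lemma.

\begin{lem}[{\cite[Lemma 5.2]{Ji}}]\label{lem:jiang}
Modulo $\mathfrak I_n$, each braid in $B_n$ is a $\mathbb P_n$-linear combination
of braids $\alpha\sigma_{n-1}^k\gamma$ with the same permutation,
where $\alpha,\gamma\in B_{n-1}$ and $k\in\{0,\pm1,2\}$.
\end{lem}

\subsection{The image of the pure braid group}
Let $P_n$ be the pure braid group, and put
\[
E_n=\End(V_{t_1}\otimes\dots\otimes V_{t_n})=\prod_j\End(M_{n,j}),
\qquad N_n=\dim E_n=\sum_j\tbinom{n-1}{j}^2.
\]
By (F1), $M_{n,j}=M_{n-1,j}\oplus M_{n-1,j-1}$ as an $E_{n-1}$-module.
Hence, for $n\ge3$,
\begin{equation}\label{eq:count}
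\dim E_{n-1}\otimes_{E_{n-2}}E_{n-1}
=\sum_{i=0}^{n-3}\Bigl(\tbinom{n-2}{i}+\tbinom{n-2}{i+1}\Bigr)^2=N_n-2 .
\end{equation}

\begin{lem}\label{lem:middle}
Let $g_1,g_2,g_3$ be nonempty products of colors.
Consider the two-dimensional multiplicity space of the middle summand of
$V(g_1,r_1)\otimes V(g_2,r_2)\otimes V(g_3,r_3)$.
In an eigenbasis of $\sigma_1^2$, both eigenprojections of $\sigma_2^2$
have all four entries nonzero.
\end{lem}

\begin{proof}
By (F1), the standard generator $A_{ij}$ of $P_3$ has eigenvalues
$c_{ij}(g_ig_j)^{\pm1}$ on this space, where $c_{ij}=g_i^{-2r_j}g_j^{-2r_i}$.
The full twist $A_{12}A_{13}A_{23}$ acts by $c_{12}c_{13}c_{23}$.
A common eigenvector of $A_{12}$ and $A_{23}$ would therefore give
$(g_1g_2)^{\pm1}(g_1g_3)^{\pm1}(g_2g_3)^{\pm1}=1$.
But this product is $(g_1g_2g_3)^{\pm2}$ or some $g_i^{\pm2}$.
So the off-diagonal entries of the projections are nonzero.
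Since the projections have rank one, the diagonal entries are nonzero too.
\end{proof}

\begin{lem}\label{lem:onto}
The map $F:\Bbbk P_n\to E_n$ is onto.
\end{lem}

\begin{proof}
The full twist acts on the $M_{n,j}$ by distinct scalars, so it suffices to show that each is irreducible.
Let $0<j<n-1$. By induction, the only possible proper nonzero submodules are
$M_{n-1,j}$ and $M_{n-1,j-1}$.
Take a summand of index $j-1$ in the product of the first $n-2$ factors,
and apply Lemma~\ref{lem:middle} to it and the last two factors.
It shows that $\sigma_{n-1}^2$ preserves neither subspace.
\end{proof}

Lemma~\ref{lem:onto} and the trace formula in (F3) show that $F$ kills every skein relator:
make the relator pure by multiplying by a braid, and then test it against all pure braids.
Thus $F$ satisfies (II) and (III). It satisfies (IO) and ($\Phi$) by (F3).
It satisfies (I), since $c$ has eigenvalues $t,-t^{-1}$ on $V_t\otimes V_t$.

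The functor $F$ also kills (IV).
Up to scalars, the two sides of $\sigma_2^2$ in (IV) are the projections onto
\[
V(t_1t_2,\tfrac12)\otimes V(t_3t_4,\tfrac12)
\quad\text{and}\quad
V(t_1t_2,-\tfrac12)\otimes V(t_3t_4,-\tfrac12),
\]
and these objects have no simple summand in common. So (IV) is a skein relator.

Put $x_n=\sigma_{n-1}^2-t_{n-1}t_n$.
It acts as a nonzero multiple of the projection of the last two factors
onto $V(t_{n-1}t_n,\frac12)$.
Let $z=(0,1,0)\in E_3=\Bbbk\times\Mat_2\times\Bbbk$.

\begin{lem}\label{lem:E}
We have $E_3=E_2+E_2x_3E_2$. In $E_4$ we have $z\in E_3x_4E_3$.
\end{lem}

\begin{proof}
The primitive idempotents of $E_2$ are $p_+=(1,e_{11},0)$ and $p_-=(0,e_{22},1)$.
The element $x_3$ is proportional to $(1,q,0)$,
where $q$ is a rank one idempotent with nonzero entries.
In particular $q_{11}=1-q_{22}\ne1$.
So $p_+,p_-$ and the four elements $p_\pm x_3p_\pm$ are linearly independent.

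Next, $zE_4z=\Mat_2\times\Mat_2$, the factors corresponding to $j=1,2$, and $zE_3$ is the diagonal.
Apply Lemma~\ref{lem:middle} to $V(t_1t_2,\pm\frac12)\otimes V_{t_3}\otimes V_{t_4}$.
Since $x_4$ vanishes on the lowest summand of this product, we get
\[
zp_+x_4p_+z=(ae_{11},0),\qquad zp_-x_4p_-z=(*,be_{22}),\qquad ab\ne0 .
\]
These two elements generate $zE_4z$ as an $E_3$-bimodule.
\end{proof}

\subsection{The kernel}
Let $H_n=H(\mathbf t)$ be the quotient of $\Bbbk P_n$ by all pure elements $\beta R\beta'$,
where $\beta,\beta'\in B_n$, the relator $R$ is (II) or (III),
and the colors at the top are $\mathbf t$.
Define $\bar H_n$ by allowing (IV) as well.
Conjugation by a braid identifies the algebras belonging to any two orderings of $\mathbf t$.

\begin{prop}\label{prop:iso}
The map $F:\bar H_n\to E_n$ is an isomorphism.
So is $F:H_n\to E_n$, provided that no four consecutive colors are equal.
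\end{prop}

\begin{proof}
By Lemma~\ref{lem:onto} we need only bound dimensions. The cases $n\le2$ follow from (II).

\emph{Step 1: three strings.}
Multiplying by a braid, we may count dimensions among the braids with permutation $(13)$.
By Lemma~\ref{lem:jiang} and (II), these are spanned by the eight words
$\sigma_1^{\pm1}\sigma_2^{\pm1}\sigma_1^{\pm1}$.
Relation (III) reads $\sigma_1^{-1}u+\sigma_1v=0$.
Here $u$ and $v$ are independent combinations of words, because $\sigma_2^{-1}\sigma_1$
occurs only in $u$ and $\sigma_2\sigma_1^{-1}$ only in $v$.
Multiply on the left by $\sigma_1^2$ and use (II).
This gives a second, independent relation, in which $\sigma_1^{-1}$ has coefficient $-v$.
Hence $\dim H_3\le6=N_3$.

\emph{Step 2: for $n\ge3$ we have $H_n=H_{n-1}+J_n$, where $J_n=H_{n-1}x_nH_{n-1}$.}
By Lemma~\ref{lem:jiang} it suffices to treat $\alpha\sigma_{n-1}^2\alpha^{-1}$
with $\alpha\in B_{n-1}$.
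Write $\alpha=\alpha'\delta\sigma_{n-2}^e\delta'$ with $\alpha'\in P_{n-1}$,
$\delta,\delta'\in B_{n-2}$ and $e\in\{0,1\}$.
The braids $\delta,\delta'$ commute with $\sigma_{n-1}$ and normalize $P_{n-1}$.
So we are reduced to $\sigma_{n-2}\sigma_{n-1}^2\sigma_{n-2}^{-1}$,
which is covered by Step 1 and Lemma~\ref{lem:E}.

Since $x_n$ commutes with $P_{n-2}$, equation \eqref{eq:count} gives
$\dim J_n\le N_n-2$ whenever $H_{n-1}\cong E_{n-1}$. The same holds for $\bar H_n$.

\emph{Step 3: the kernel $I$ of $H_4\to E_4$ is zero, or is isomorphic to $\Mat_2$ as an $H_3$-bimodule.}
We know that $\dim J_4\le18$, that $E_4=E_3+F(J_4)$, and that $E_3\cap F(J_4)\supset zE_3$.
As $\dim E_4=20=6+18-4$, the map $F$ is injective on $J_4$ and the intersection equals $zE_3$.
So $I$ is the image of the simple bimodule $zH_3$ under $a\mapsto a-(F|_{J_4})^{-1}F(a)$.

\emph{Step 4: if the four colors are not all equal, then $I=0$.}
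Order the colors so that $t_1t_2\ne t_3t_4$, and suppose $I\ne0$.
Then $U=Ip_+$ is a two-dimensional $H_4$-module on which $P_3$ acts irreducibly.

Place the four punctures at the corners of a square, in cyclic order.
Let $A_{ij}$ be the full twist around a side, and $\tau_{ijk}$ the full twist around a triangle.
By Step 1, the pure braids of each triangle act on $U$ through $\Bbbk\times\Mat_2\times\Bbbk$.
If $A_{34}$ were scalar, then for the triangle $234$ the module $U$ would be a sum
of two equal one-dimensional modules, and $A_{23}$ would be scalar. This is false.
So $A_{34}$ is not scalar, and it has the same eigenlines as $A_{12}$, with which it commutes.
Hence it does not commute with $A_{23}$, and the triangle $234$ acts irreducibly.
Continuing around the square, all four triangles act irreducibly.
By (F1), every $\tau_{ijk}$ therefore acts as $1$.

The full twist $\tau$ on four strings is central, so it acts as a scalar.
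By the lantern relation, $\tau A_{12}$ is a product of $\tau_{123}$, $\tau_{124}$ and $A_{34}$.
Thus $A_{12}$ and $A_{34}$ are proportional on $U$.
Their eigenvalues are $(t_1t_2)^{\pm1}$ and $(t_3t_4)^{\pm1}$, so $t_1t_2=t_3t_4$, a contradiction.

\emph{Step 5: four equal colors.}
Now $B_3$ acts on $M_{3,1}$. Let $B_4$ act through $\sigma_3\mapsto\sigma_1$.
This representation $\varrho$ satisfies (I), (II) and (III), and maps $H_4$ onto $\Mat_2$.
It sends (IV) to a nonzero multiple of $p_+\sigma_2^2p_-$, which is nonzero by Lemma~\ref{lem:middle}.
So (IV) generates an ideal of dimension at least $4$. By Step 3 this ideal is $I$.
Thus $\bar H_4\cong E_4$ for all colors.

\emph{Step 6: $n\ge5$.}
We argue by induction, in the same way for $H_n$ and $\bar H_n$.
Let $z'$ be the copy of $z$ on the strands $n-3,n-2,n-1$.
The case of four strings and Lemma~\ref{lem:E} give $z'\in J_n$.
By (F1), $z'$ acts nontrivially on $M_{n-1,j}$ for $0<j<n-2$.
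So it generates an ideal of codimension $2$ in $H_{n-1}\cong E_{n-1}$.
By Step 2, $\dim H_n\le2+\dim J_n\le N_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Let $\mathfrak J\subset\mathfrak R_n$ be the ideal generated by the three relators.
Both ideals are spanned by homogeneous elements, so it suffices to compare their pure parts.
Let $Q$ be the pure part of $\mathbb P_nB_n/\mathfrak J$.
By Lemma~\ref{lem:jiang} and induction, $Q$ is a finitely generated $\mathbb P_n$-module.
Modulo the maximal ideal it has dimension $N_n$, by Proposition~\ref{prop:iso} for equal colors.
By Nakayama's lemma it has $N_n$ generators.
For distinct colors their images span $E_n$, so they are linearly independent.
Hence $F$ is injective on $Q$. Since $F$ kills $\mathfrak R_n$, we get $\mathfrak J=\mathfrak R_n$.

For $n\le3$ this says $\mathfrak I_n=\mathfrak R_n$.
For $n\ge4$, consider the Hecke algebra $\mathcal H_n=\mathbb C(t)B_n/\text{(I)}$.
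The algebra $\mathcal H_3$ has dimension $6$, so $F$ is injective on it by Lemma~\ref{lem:onto}.
Therefore $\mathfrak I_n$ maps to zero in $\mathcal H_n$.
But $\varrho$ shows that (IV) is nonzero in $\mathcal H_4\subset\mathcal H_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Identify $B$ with a cylinder so that $\mathfrak p$ is the pairing of the trivial $n$-braid.
This identifies $\Hom(\one,W)$ with $E_n$. Uniqueness follows from Lemma~\ref{lem:onto}.

By Alexander's braiding process, each $T$ arises from an $m$-braid by closing its last $m-n$ strands.
If $m>n$, apply Lemma~\ref{lem:jiang}.
Then remove the last strand by (IO) if $k=0$, by an isotopy if $k=\pm1$, and by ($\Phi$) if $k=2$.
These steps preserve the pairing, the value of $F$ and the class in $\mathcal S(M)$.
So it remains to show that $[O\cup y]=0$ for every $y\in\Bbbk P_n$ with $F(y)=0$.

Add $n$ small meridians to $O$, the $i$-th having a color different from $t_i$.
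By ($\Phi$) this multiplies $[O\cup y]$ by a nonzero scalar.
Enlarge the cylinder so that each meridian passes through it as one more vertical strand.
Then $y$ becomes $y\otimes1$.
The $2n$ colors can be ordered with no four consecutive ones equal.
By Proposition~\ref{prop:iso}, $y\otimes1$ vanishes modulo (II) and (III).
\end{proof}

\section{Links with auxiliary arcs}\label{sec:arcs}

Fix $B$, $O$, $\mathfrak p$ and $W$ as in Theorem~\ref{thm:local}.
Let $Z$ be the exterior of $O$ in $M\setminus\operatorname{int}B$.

Let $\mathcal C_0\subset\mathcal C$ consist of the objects of degree $1$ with integer weights,
in which the parity is the weight modulo $2$.
These are graded modules over the exterior algebra on $\sx,\sy$, and the projective ones are free.
The object $W$ is a projective object of $\mathcal C_0$.
So is $P=V_t\otimes V_t^*$, where $t$ is a fixed color.
Counting weights, $P^{\otimes m}$ has $\binom{2m-2}{m-1+r}$ free generators of weight $r$.
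Hence each object of $\mathcal C_0$ is a quotient, and dually a subobject, of a tensor power of $P$.

\subsection{Edges labelled by powers of $P$}
Consider framed arcs in $Z$ with ends on $\partial B$.
Suppose they are divided by coupons into edges labelled by positive tensor powers of $P$.
Regard $B$ as one more coupon, and label every coupon by a morphism.

Such a graph defines an element of $\mathcal S(M)$ as follows.
Replace an edge labelled $P^{\otimes m}$ by $2m$ parallel strands.
At every coupon, pair the two strands of each factor $P$ with each other,
and pair the ends of $O$ by $\mathfrak p$.
Then apply Theorem~\ref{thm:local} to each coupon.
(Each factor $P$ thus becomes a thin null-homotopic circle.)

Coupons slide along their arcs by isotopy.
Two neighbouring coupons may be composed, and a coupon next to $B$ may be absorbed into $B$.
Both statements follow from Theorem~\ref{thm:local}, applied to a ball containing the two coupons:
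neither the value of $F$ nor the pairing on that ball changes.

\subsection{Arbitrary labels}
An \emph{arc system} $\alpha$ is a finite set of disjoint framed oriented arcs in $Z$,
with ends on $\partial B$, labelled by objects $U_i\in\mathcal C_0$.
Let $W_\alpha$ be the tensor product of the labels of all ends on $\partial B$.
So $W_\alpha$ consists of the factors of $W$ together with the $U_i$ and $U_i^*$.

\begin{lem}\label{lem:arcs}
There are linear maps $\Theta_\alpha:\Hom(\one,W_\alpha)\to\mathcal S(M)$,
invariant under isotopy of $\alpha$ relative to its ends,
such that $\Theta_\emptyset=\Theta$ and the following hold.
\begin{enumerate}
\item[(a)] A morphism $U\to U'$ may be moved from one end of an arc to the other,
the label of the arc changing accordingly.
\item[(b)] An arc labelled $\one$ may be erased.
\item[(c)] Enlarge $B$ by a collar that $O$ crosses radially.
Let $T$ be the part of $O\cup\alpha$ in the collar, and let $\alpha'$ be the rest of $\alpha$.
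Then $\Theta_\alpha=\Theta_{\alpha'}\circ F(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose surjections $\pi_i:Q_i\to U_i$ and injections $\iota_i:U_i\to Q_i'$,
where $Q_i,Q_i'$ are tensor powers of $P$.
Label the two halves of the $i$-th arc by $Q_i$ and $Q_i'$,
with the coupon $\iota_i\pi_i$ between them.
By (F2), any $v\in\Hom(\one,W_\alpha)$ has a lift $\tilde v$
through the surjections $\pi_i$ and $\iota_i^*$.
Put $\tilde v$ in $B$, and let $\Theta_\alpha(v)$ be the resulting element of $\mathcal S(M)$.

The kernel of a tensor product of surjections is the sum of the kernels in the individual factors.
So, by (F2) again, two lifts differ by a sum of morphisms each killed by one $\pi_i$ or one $\iota_i^*$.
Such a term contributes zero, as we see by absorbing the coupon $\iota_i\pi_i$ at that end.
Thus the choice of lift does not matter.

The same construction applies to an arc carrying a morphism $f:U\to U'$,
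with the coupon $\iota'f\pi$.
Let $u:U''\to U$ be a morphism, and let $\pi'':Q''\to U''$ be a surjection from a power of $P$.
Choose $\tilde u:Q''\to Q$ with $\pi\tilde u=u\pi''$.
Absorbing $\tilde u$ shows that $u$ can be moved between the arc and $B$.
The dual argument works at the other end.
Taking $u$ to be the identity, we see that $\Theta_\alpha$ is independent of the $\pi_i$ and $\iota_i$.
Taking $u$ arbitrary, we get (a).

If $U_i=\one$, the coupon $\iota_i\pi_i$ splits into two coupons with one edge each.
Absorbing both into $B$ proves (b).

For (c), cut the collar into layers.
It suffices to treat a layer with one crossing, one twist or one extremum.
Crossings and twists follow from naturality and Theorem~\ref{thm:local}.
If a whole arc lies in the layer, Theorem~\ref{thm:local} absorbs it together with its coupon,
and produces a lift of $F(T)v$.

Finally, suppose an arc labelled $U$ dips into the layer from outside,
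so that it gives two arcs of $\alpha'$.
Slide its coupon into the dip and absorb it.
We get two arcs without coupons, labelled $Q$ and $Q'$.
The ball contains $\tilde v$ and, at the new ends,
the morphism $(\pi^*\otimes\iota)\operatorname{coev}_U$.
On the other hand, compute $\Theta_{\alpha'}(F(T)v)$ from $\tilde v$
and a lift of $\operatorname{coev}_U$ in the presence of $\tilde v$, which exists by (F2).
Absorbing the two coupons at the new ends gives the same graph.
\end{proof}

\section{A reduction lemma}\label{sec:reduction}

\begin{lem}\label{lem:reduction}
Suppose that $O$ consists of $n$ arcs, and that $\pi_1(Z)$ is generated by $n$ elements.
Then the image of $\Theta$ is spanned by a family indexed by $H_1(M;\mathbb Z)$.
\end{lem}

\begin{proof}
\emph{Step 1: from invariants to vectors.}
If $w\in W_\alpha$ has weight $0$, then $\sx\sy w$ is an invariant vector.
Put $\theta_\alpha(w)=\Theta_\alpha(\sx\sy w)$, and let $\theta_\alpha$ vanish on the other weights.
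Since $\sx\sy$ commutes with morphisms, the maps $\theta_\alpha$ obey the rules of Lemma~\ref{lem:arcs}.
Since $W$ is free, all its invariant vectors have the form $\sx\sy w$.
So $\theta_\emptyset$ and $\Theta$ have the same image.

\emph{Step 2: matrix coefficients.}
Let $D\in\mathcal C_0$ have a basis $d_0,d_1$ of weights $0,1$, with $\sx d_0=d_1$ and $\sy=0$.
Consider arcs labelled $D$ whose ends lie in a small disk to the right of the ends of $O$.
This disk serves as the base point of $Z$.

By \eqref{eq:R}, the braiding among copies of $D$ and $D^*$ is the ordinary super flip.
The twist of $D$ is trivial, since $\End(D)=\Bbbk$ and $D$ has the quotient $\one$.
A crossing of two arcs, or of an arc with itself, can be isotoped into a collar of $B$.
So by (c), crossing changes and changes of framing have no effect.
Therefore $\theta_\alpha$ depends only on the classes of the arcs in $\pi_1(Z)$.

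Write $\rho_{ba}(\gamma)$ for the matrix coefficient $d_a\otimes d_b^*$
at the ends of an arc of class $\gamma$, with the usual super sign convention.
Apply (c) to a permutation of the arcs, to a trivial arc, and to an arc dipping into the collar.
We find that, under the maps $\theta_\alpha$, these symbols supercommute and satisfy
$\rho(1)=1$ and $\rho(\gamma\delta)=\rho(\gamma)\rho(\delta)$.
Here paths are composed from right to left.
Rules (a) and (b), applied to $\Bbbk d_1\to D\to\one$, give
\[
\rho(\gamma)=\begin{pmatrix}1&0\\ \psi(\gamma)&h(\gamma)\end{pmatrix}.
\]
So the maps $\theta_\alpha$ combine into one linear map
\[
\theta:W\otimes\mathcal O\to\mathcal S(M).
\]
Here $\mathcal O$ is the supercommutative algebra with even generators $h(\gamma)$,
odd generators $\psi(\gamma)$, and relations
\begin{equation}\label{eq:fox}
h(1)=1,\qquad h(\gamma\delta)=h(\gamma)h(\delta),\qquad
\psi(\gamma\delta)=\psi(\gamma)+h(\gamma)\psi(\delta).
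\end{equation}

\emph{Step 3: meridians.}
Write $W=W_1\otimes\dots\otimes W_{2n}$, and let $g_j$ be the degree of $W_j$.
Let $m_j$ be the following loop around the $j$-th end.
Move $D$ to the left by the braidings $c_{W_i,D}$ for $i>j$,
apply $c_{D,W_j}c_{W_j,D}$, and return along the same path.
Because $\sy=0$ on $D$, each $c_{W_i,D}$ is a flip times a diagonal operator.
The only off-diagonal term in the whole composite is the term
$\sx\otimes\sy$ of $c_{D,W_j}$.

The loop $m_j$ lies in a collar of $B$, so (c) applies.
If $w$ is a tensor product of weight vectors and $o\in\mathcal O$, we obtain
\begin{align}
\theta(w\otimes h(m_j)\,o)&=g_j^{-2}\,\theta(w\otimes o),\label{eq:h}\\
\theta(w\otimes\psi(m_j)\,o)&=\kappa\,\theta(\sy_jw\otimes o),\label{eq:psi}
\end{align}
with a nonzero scalar $\kappa$ depending on $j$ and $w$.

\emph{Step 4: counting.}
Let $w_0$ be the highest vector of $W$. It has weight $n$.
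The weight $0$ part of $W$ is spanned by the vectors $\sy_{j_1}\cdots\sy_{j_n}w_0$.
By \eqref{eq:psi}, the image of $\Theta$ is spanned by the elements
\[
\theta\bigl(w_0\otimes\psi(m_{j_1})\cdots\psi(m_{j_n})\bigr).
\]
Let $a_1,\dots,a_n$ generate $\pi_1(Z)$.
By \eqref{eq:fox}, each $\psi(m_j)$ is a linear combination of elements $h(\gamma)\psi(a_i)$.
The $\psi(a_i)$ are odd, so the image of $\Theta$ lies in the span of the elements
\[
\theta\bigl(w_0\otimes h(\gamma)\,\psi(a_1)\cdots\psi(a_n)\bigr),\qquad\gamma\in\pi_1(Z).
\]
By \eqref{eq:fox} and \eqref{eq:h}, such an element depends, up to a nonzero scalar,
only on the class of $\gamma$ in
$H_1(Z)/\langle m_1,\dots,m_{2n}\rangle=H_1(M)$.
So the image has dimension at most the cardinality of $H_1(M)$, as required.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{The upper bound}
Let $L_1,\dots,L_s$ be links of type $\xi$.
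We show that they span a subspace of dimension at most $|H_1(M)|$.

Adding small meridians only multiplies classes by nonzero scalars.
So we may assume that the $L_i$ have equally many null-homotopic components of each color.
They are then homotopic as colored links.
Each $L_i$ arises from $L_1$, up to isotopy, by crossing changes along finitely many disjoint arcs.
By general position, all these arcs can be taken disjoint.
Take thin balls around them, and a small ball on each component of $L_1$.
Join these balls by tubes into one ball $B$.
Then $L_i=O\cup T_i$, where $O$ consists of arcs and all the $T_i$ induce the same pairing.

The exterior $Z$ has connected boundary.
Choose a Heegaard splitting of $Z$ into a handlebody and a compression body.
It gives disjoint proper arcs whose complement in $Z$ is a handlebody.
Slide their ends onto $\partial B$.
Along each of these arcs, push a thin finger of the link out of $B$, until its tip is back inside $B$.
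We do this by the same isotopy for all the $L_i$.

The new exterior is the handlebody with one $1$-handle attached for each finger.
The cocore of this handle is the strip between the two sides of the finger.
So the new exterior is again a handlebody.
If the new $O$ has $n$ arcs, its exterior has boundary of genus $n$,
and therefore has fundamental group free of rank $n$.
All the classes $[L_i]$ lie in the image of one map $\Theta$,
and Lemma~\ref{lem:reduction} gives the bound.

\subsection{Homology spheres}
Let $M$ be an integral homology sphere. We use two facts from \cite{Tu,BL}.
First, a knot $K\subset M$ has $\nabla_K=\Delta_K(t^2)/(t-t^{-1})\ne0$.
The second is the surgery formula.
Present $M$ by surgery on an algebraically split link $J=\bigcup J_j\subset S^3$,
with framings $\epsilon_j=\pm1$.
For a link $L\subset S^3\setminus J$ with components $K_i$ of colors $t_i$,
put $u_j=\prod_it_i^{\operatorname{lk}(K_i,J_j)}$.
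If all $u_j\ne1$, then
\[
\nabla^M_L(t)\,\prod_j(u_j-u_j^{-1})
=\pm\nabla^{S^3}_{L\cup J}\bigl(t,(u_j^{-\epsilon_j})_j\bigr),
\]
with a sign independent of $L$.

Each of the relations (I), (II), (III), (IO), ($\Phi$) takes place in a ball,
which we may assume to lie in $S^3\setminus J$.
All the links in the relation have the same $u_j$.
Sliding a strand over $J_j$ outside the ball, we can arrange that $u_j\ne1$.
So $\nabla^M$ inherits these relations from $\nabla^{S^3}$.
In particular it defines a linear form on $\mathcal S_\xi(M)$.

It remains to see that this form is nonzero. We use a simple observation.

\smallskip
$(\dagger)$ \emph{Suppose that $L'$ arises from $L$ by an oriented band move,
and that $L_0$ is homotopic to $L'$.
Then there is a skein triple $(L_+,L_-,L_0)$ with both $L_\pm$ homotopic to $L$.}
\smallskip

Indeed, carry the reverse band along the homotopy, and put a crossing of either sign in its place.

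Now identify all the colors.
We claim that every homotopy class of links contains a link with $\nabla\ne0$.
This holds for knots.
If $L$ has several components, join two of them by a band to get $L'$.
By induction we can choose $L_0$ in $(\dagger)$ with $\nabla_{L_0}\ne0$.
By (I), one of $\nabla_{L_\pm}$ is nonzero, which proves the claim.
A link with nonzero one-variable potential has nonzero potential for every coloring.
So $\nabla$ is nonzero on $\mathcal S_\xi(M)$, and by the upper bound it is an isomorphism.
\qed

\begin{proof}[Proof of the Corollary]
We have seen that $\nabla$ satisfies the axioms. Let $f$ be another such invariant.
By the Main Theorem, $f=c_\xi\nabla$ on the links of type $\xi$.

Suppose a band move between strands of the same color changes the type $\xi$ to $\xi'$.
Choose $L_0$ in $(\dagger)$ with $\nabla_{L_0}\ne0$.
Comparing (I) for $f$ and for $\nabla$ gives $c_\xi=c_{\xi'}$.

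Since $\pi_1(M)$ is perfect, every component represents a product of commutators.
Two band moves remove one commutator:
split $u\,aba^{-1}b^{-1}$ into $a$ and $u\,ba^{-1}b^{-1}$,
and rejoin these as $u\,ba^{-1}ab^{-1}=u$.
So every $c_\xi$ equals $c_\emptyset$. The value on the Hopf link gives $c_\emptyset=1$.
\end{proof}

\begin{rem}
The second color is used only at the end of the proof of Theorem~\ref{thm:local}.
By Proposition~\ref{prop:iso}, the Main Theorem and its Corollary also hold for a single color,
if (IV) is added to the relations.
\end{rem}

\begin{rem}
For $|H_1(M)|>1$ we have proved only an inequality.
We expect equality, with the dual of $\mathcal S_\xi(M)$ spanned by the Reidemeister torsions
twisted by the characters of $H_1(M)$.
\end{rem}

\end{document}
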